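\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\bicat}[1]{\mathbf{#1}}
\newcommand{\dbl}[1]{\mathbb{#1}}
\newcommand{\proTo}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\rightarrow$}}}
\newcommand{\SCsp}[2]{{}_{#1}\mathbb{C}\mathsf{sp}(#2)}
\newcommand{\DCsp}[1]{{#1}\mathbb{C}\mathsf{sp}}
\newcommand{\Gr}[1]{{\textstyle\int}#1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dyn}{\mathrm{Dyn}}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
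\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Recognition Theorem for Double Categories\\ of Structured Cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Patterson showed that, under suitable hypotheses on coproducts, structured
  cospans form a cocartesian equipment. We prove a converse: a cocartesian
  equipment arises in this way if and only if its external composition preserves
  local pushouts. We obtain this from a theorem with no hypotheses on
  coproducts, which characterizes by three elementary axioms the double
  categories of $L$-structured cospans for an arbitrary functor $L$. We also
  determine all lax double functors between these double categories and all
  symmetric monoidal structures on them. We then give a necessary and sufficient
  condition for a double category of decorated cospans to be equivalent to one
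  of structured cospans, answering a challenge of Baez. Open dynamical systems
  turn out to be structured cospans, whereas open Petri nets with rates are not.
\end{abstract}

\section{Introduction}

An open system is often modeled by a cospan whose apex is the system and whose
feet are its interfaces. Two constructions assemble such cospans into double
categories. Structured cospans \cite{fiadeiro2007,baez2020} are built from a
functor $L: \cat{A} \to \cat{X}$ into a category with pushouts, and decorated
cospans \cite{fong2015,baez2022} from a lax monoidal pseudofunctor into
categories. Patterson \cite[Theorem 2.3]{patterson2023} proved that if $\cat{A}$
has finite coproducts, $\cat{X}$ has finite colimits, and $L$ preserves finite
coproducts, then $L$-structured cospans form a cocartesian equipment. He also
constructed lax double functors between double categories of structured cospans
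\cite[Theorem 2.4]{patterson2023}.

These results do not say which double categories can be obtained, and that
question arises in practice. Baez, Courser, and Vasilakopoulou gave a sufficient
condition for decorated cospans to be equivalent to structured ones
\cite[Theorem 4.1]{baez2022}. It fails for open dynamical systems. In his recent
survey, Baez asks whether open dynamical systems might nevertheless be
structured cospans, and poses the problem of finding conditions under which a
double category of decorated cospans is not equivalent to any double category of
structured cospans \cite[\S 5 and Challenge 5.5]{baez2025}.

The closest earlier results concern the case where $L$ is an identity functor,
in dual form. Bicategories of spans were characterized by Lack, Walters, and
Wood \cite{lack2010} and, without assuming products, by Walker
\cite{walker2020}. Double categories of spans were characterized by Aleiferi
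\cite{aleiferi2018} and by Hoshino and Nasu \cite{hoshino2023}. In each of these
theorems an axiom supplies the apex of a span as an object with a universal
property. No such axiom is available for structured cospans. The apex of an open
graph, for example, is a graph, while the objects of the double category are
sets. The category $\cat{X}$ has to be reconstructed.

We show that this can be done from three axioms: external composition preserves
local pushouts, an identity proarrow has at most one globular cell to any
proarrow, and every proarrow belongs to a Morita context. An equipment satisfies
them if and only if it is equivalent to a double category of structured cospans
(Theorem~\ref{thm:recognition}). In a cocartesian equipment the first axiom
implies the other two, which gives the converse to Patterson's theorem
(Theorem~\ref{thm:cocartesian}). His construction of lax double functors also
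has a converse (Theorem~\ref{thm:maps}). In Section~\ref{sec:decorated} we
decide which decorated cospans are structured and answer both of Baez's
questions.

We use the terminology of \cite{patterson2023}. A double category $\dbl{D}$ has
a category $\dbl{D}_0$ of objects and arrows and a category $\dbl{D}_1$ of
proarrows and cells. Double categories and double functors are pseudo unless we
say otherwise. We write $\dbl{D}(a,b)$ for the category of proarrows
$a \proTo b$ and globular cells; these are the hom-categories of the underlying
bicategory. External composition, and composition of 1-cells in any bicategory,
is written by juxtaposition in \emph{diagrammatic} order, with associators and
unitors suppressed. The symbol $\circ$ has its usual order.
Appendix~\ref{app:background} states the standard facts that we use.

\section{Recognizing Structured Cospans}
\label{sec:structured}

Let $L: \cat{A} \to \cat{X}$ be a functor into a category with pushouts. The
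double category $\SCsp{L}{\cat{X}}$ has $\cat{A}$ as its category of objects and
cospans $La \to x \leftarrow Lb$ as its proarrows $a \proTo b$. A cell with
sides $u$ and $v$ is a map of cospans with foot maps $Lu$ and $Lv$, and external
composition is by pushout. This double category is an equipment
\cite[Proposition 2.2]{patterson2023}. We write $|M|$ for the apex of a proarrow
and $|\gamma|$ for the apex map of a cell. An equipment is \define{structured}
if it is equivalent to some $\SCsp{L}{\cat{X}}$.

Call $L$ \define{reduced} if every object of $\cat{X}$ receives a morphism from
some $La$. The objects that do so form a full subcategory closed under pushouts,
and replacing $\cat{X}$ by it leaves the double category unchanged. So $L$ can
always be taken to be reduced.

\subsection{Axioms for Structured Cospans}

\begin{definition}
  A \define{context} in a bicategory consists of a nonempty family of objects
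  $(a_i)_{i \in I}$, 1-cells $M_{ij}: a_i \proTo a_j$, and cells
  \[
    \mu_{ijk}: M_{ij} M_{jk} \to M_{ik}, \qquad \id_{a_i} \to M_{ii}
  \]
  satisfying the associativity and unit laws of an enriched category. It is a
  \define{Morita context} if $I = \{0,1\}$, and we then say that $M_{01}$
  \define{belongs} to it.
\end{definition}

Contexts are B\'enabou's polyads \cite{benabou1967}. No cell in a context is
required to be invertible.

\begin{example} \label{ex:legs}
  A \define{leg} of an object $x \in \cat{X}$ is an object $a \in \cat{A}$
  together with a morphism $La \to x$. Any nonempty family of legs
  $\ell_i: La_i \to x$ gives a context in $\SCsp{L}{\cat{X}}$. The proarrow
  $M_{ij}$ is the cospan $(\ell_i,\ell_j)$, the apex map of $\mu_{ijk}$ is the
  fold $x +_{La_j} x \to x$, and the apex map of the $i$th unit is $\ell_i$.
\end{example}

Consider the following conditions on a bicategory $\bicat{B}$.
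\begin{enumerate}[({A}1)]
  \item The hom-categories have pushouts, and the composition functors
    $\bicat{B}(a,b) \times \bicat{B}(b,c) \to \bicat{B}(a,c)$ preserve them.
  \item For each $M: a \proTo a$ there is at most one cell $\id_a \to M$.
  \item Every 1-cell belongs to a Morita context.
\end{enumerate}
We apply them to a double category through its underlying bicategory, and to a
monoidal category by viewing it as a bicategory with one object.

Axiom (A1) concerns both variables at once. It implies that whiskering preserves
pushouts, and also that for any cells $\alpha: M \to M'$ and $\beta: N \to N'$
the \define{interchange square}
\[
  \begin{tikzcd}
    MN \ar[r, "\alpha N"] \ar[d, "M\beta"'] & M'N \ar[d, "M'\beta"] \\
    MN' \ar[r, "\alpha N'"'] & M'N'
  \end{tikzcd}
\]
is a pushout, being the image of a pushout in the product category. The pushout
of a reflexive pair is its coequalizer, so (A1) also gives local reflexive
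coequalizers that are preserved by whiskering.

\begin{theorem} \label{thm:recognition}
  Let $\dbl{D}$ be an equipment and let $\mathcal{O}$ be a class of objects such
  that every object of $\dbl{D}$ receives an arrow from a member of
  $\mathcal{O}$. The following are equivalent.
  \begin{enumerate}[(i)]
    \item $\dbl{D}$ is structured.
    \item $\dbl{D}$ satisfies \textup{(A1)}, \textup{(A2)}, and \textup{(A3)}.
    \item $\dbl{D}$ satisfies \textup{(A1)}, and the full sub-bicategory on
      $\mathcal{O}$ satisfies \textup{(A2)} and \textup{(A3)}.
  \end{enumerate}
  When they hold, there are a reduced functor $L: \dbl{D}_0 \to \cat{X}$ and an
  equivalence $\dbl{D} \to \SCsp{L}{\cat{X}}$ that is the identity on objects
  and arrows.
\end{theorem}

\begin{example} \label{ex:independence}
  The axioms are independent. The equipment of sets, functions, and relations
  satisfies (A2), and it satisfies (A3) with $M_{10}$ empty and $M_{00}$,
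  $M_{11}$ identities. It fails (A1), because the interchange square of two
  copies of the inclusion of the empty relation in $\id_1$ is not a pushout.
  Next, regard a monoidal category as an equipment with one object and one
  arrow. A nontrivial abelian group, viewed as a monoidal category with one
  object, fails only (A2). The discrete monoidal category $(\mathbb{N},+)$ fails
  only (A3).
\end{example}

\subsection{Reconstructing the Category of Apexes}

We will take the objects of $\cat{X}$ to be the monads in $\dbl{D}$, and its
morphisms to be the left adjoint bimodules. The model for this step is the
passage from a pre-tabular allegory to a tabular one by splitting coreflexives
\cite{freyd1990}, together with the use of comonads in \cite{lack2010}. We begin
with four lemmas about left adjoints. The second and third have counterparts,
under different hypotheses, in \cite{lack2010}.

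A left adjoint $f: x \to y$ in a bicategory has a right adjoint $f^*$, a unit
$\eta: \id_x \to ff^*$, and a counit $\eps: f^*f \to \id_y$. Transposition
identifies cells $f^*N \to N'$ with cells $N \to fN'$, and cells $Mf \to M'$
with cells $M \to M'f^*$.

\begin{lemma} \label{lem:coslice}
  Let $f: x \to y$ be a left adjoint in a bicategory $\bicat{E}$ satisfying
  \textup{(A1)}.
  \begin{enumerate}[(a)]
    \item The counit $\eps$ is the coequalizer of $\eps f^*f$ and $f^*f\eps$,
      and whiskering preserves this coequalizer.
    \item For each $N: y \proTo z$, whiskering by $f$ is an equivalence of
      coslice categories $N/\bicat{E}(y,z) \to fN/\bicat{E}(x,z)$. In
      particular, whiskering by $f$ reflects invertibility of cells.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The interchange square of $\eps$ with itself is a pushout whose two
  coprojections are both $\eps$. This proves (a).

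  The functor in (b) has a left adjoint, sending $\theta: fN \to P$ to the
  pushout $H$ of $\eps N: f^*fN \to N$ and $f^*\theta: f^*fN \to f^*P$. The
  counit of this adjunction at $\beta: N \to N'$ is invertible because the
  interchange square of $\eps$ and $\beta$ is a pushout. The unit at $\theta$ is
  the bottom row of
  \[
    \begin{tikzcd}
      fN \ar[r, "\eta fN"] \ar[d, "\theta"'] &
      ff^*fN \ar[r, "f\eps N"] \ar[d, "ff^*\theta"] & fN \ar[d] \\
      P \ar[r, "\eta P"'] & ff^*P \ar[r] & fH.
    \end{tikzcd}
  \]
  The left square is an interchange square and the right one is a whiskered
  pushout, so the rectangle is a pushout. Its top row is the identity, so its
  bottom row is invertible.
\end{proof}

\begin{lemma} \label{lem:thin}
  In a bicategory satisfying \textup{(A1)} and \textup{(A2)}, there is at most
  one cell from a left adjoint to any given 1-cell, and every cell between left
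  adjoints is invertible.
\end{lemma}
\begin{proof}
  Cells $f \to M$ correspond to cells $\id \to Mf^*$, which proves the first
  claim. Let $\alpha: f \to g$ be a cell between left adjoints, with mate
  $\alpha^*: g^* \to f^*$. The interchange square of $\alpha^*$ and $\alpha$
  exhibits $f^*g$ as the pushout of $f^*f \leftarrow g^*f \to g^*g$. The two
  counits agree on $g^*f$, so they induce a cell $f^*g \to \id$. Its transpose
  $g \to f$ is inverse to $\alpha$ by the first claim.
\end{proof}

\begin{lemma} \label{lem:cancel}
  In a bicategory satisfying \textup{(A1)}, if $f$ and $fH$ are left adjoints,
  then so is $H$.
\end{lemma}
\begin{proof}
  This is the adjoint triangle argument \cite{dubuc1968}. Put $k = fH$, let
  $\alpha = f\eps H: ff^*k \to k$, and let $\tau: k^*ff^* \to k^*$ be the mate
  of $\alpha$. The cells
  \[
    \tau f,\ k^*f\eps:\ k^*ff^*f \rightrightarrows k^*f
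  \]
  have the common section $k^*\eta f$. Let $K$ be their coequalizer. For 1-cells
  $R$ and $S$ of the appropriate types, the following data correspond
  bijectively:
  \begin{itemize}[noitemsep]
    \item cells $KR \to S$;
    \item cells $\varphi: k^*fR \to S$ with
      $\varphi \circ (k^*f\eps R) = \varphi \circ (\tau fR)$;
    \item cells $\psi: fR \to kS$ with
      $\psi \circ (f\eps R) = (\alpha S) \circ (ff^*\psi)$;
    \item cells $\chi: f^*fR \to HS$ with
      $\chi \circ (f^*f\eps R) = \chi \circ (\eps f^*fR)$;
    \item cells $R \to HS$.
  \end{itemize}
  The first step is the definition of $K$, the next two are transpositions, and
  the last is Lemma~\ref{lem:coslice}(a). Each step is natural in $R$ and $S$
  and commutes with whiskering on the right. Hence $K$ is right adjoint to $H$.
\end{proof}

For a bicategory $\bicat{E}$ satisfying (A1) and (A2), let $\cat{X}(\bicat{E})$
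be the category whose objects are those of $\bicat{E}$ and whose morphisms are
isomorphism classes of left adjoints. We identify each class with a chosen
representative. By Lemma~\ref{lem:thin}, a cell $f \to g$ between left adjoints
exists exactly when $f = g$ in $\cat{X}(\bicat{E})$, and it is then unique. We
therefore suppress such cells.

\begin{lemma} \label{lem:factor}
  Let $\bicat{E}$ satisfy \textup{(A1)} and \textup{(A2)}, let $f: x \to y$ and
  $p: x \to z$ be left adjoints, and let $N: y \proTo z$ be a 1-cell. Every cell
  $fN \to p$ has the form $f\beta$ for a unique pair consisting of a morphism
  $h: y \to z$ of $\cat{X}(\bicat{E})$ with $fh = p$ and a cell
  $\beta: N \to h$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:coslice}(b), the given cell is isomorphic under $fN$ to
  $f\beta$ for some $\beta: N \to H$. Since $fH \cong p$, the 1-cell $H$ is a
  left adjoint by Lemma~\ref{lem:cancel}. If $(h,\beta)$ and $(h',\beta')$ give
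  the same cell, Lemma~\ref{lem:coslice}(b) gives an isomorphism $h \cong h'$
  under $N$. Then $h = h'$, and this isomorphism is the identity by
  Lemma~\ref{lem:thin}, so $\beta = \beta'$.
\end{proof}

Say that a 1-cell \define{splits} if it is isomorphic to $fg^*$ for some left
adjoints $f$ and $g$.

\begin{lemma} \label{lem:split}
  Assume condition \textup{(iii)} of Theorem~\ref{thm:recognition}, and let
  $\bicat{E}$ be the bicategory of monads and bimodules in the underlying
  bicategory of $\dbl{D}$. Then $\bicat{E}$ satisfies \textup{(A1)} and
  \textup{(A2)}, and all of its 1-cells split.
\end{lemma}
\begin{proof}
  For monads $Z$ and $W$, the functor $M \mapsto ZMW$ preserves pushouts, so
  pushouts of bimodules are created in $\dbl{D}$. The composite of bimodules $M$
  and $N$ over $W$ is the coequalizer of $MWN \rightrightarrows MN$, and both
  terms preserve pushouts in $(M,N)$. Since colimits commute, $\bicat{E}$
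  satisfies (A1). From now on, all composites are taken in $\bicat{E}$.

  Every object $y$ of $\bicat{E}$ receives a left adjoint $i: o \to y$ with
  $o \in \mathcal{O}$. Indeed, if $y$ is a monad on $a$, compose the companion
  of an arrow $o \to a$ with the canonical left adjoint $a \to y$. The counit of
  $i$ is epic by Lemma~\ref{lem:coslice}(a). So cells $\id_y \to M$ inject into
  cells $i^*i \to M$, which correspond to cells $\id_o \to iMi^*$. There is at
  most one of these, which proves (A2).

  Next we split a proarrow $M_{01}$ between members of $\mathcal{O}$, using a
  Morita context to which it belongs. The context makes $Z = M_{00}$ and
  $W = M_{11}$ into monads, and it makes $M_{01}$ and $M_{10}$ into bimodules
  $P: Z \proTo W$ and $Q: W \proTo Z$. The cells $\mu_{010}$ and $\mu_{101}$
  induce cells $u: PQ \to \id_Z$ and $v: QP \to \id_W$, and associativity gives
  $uP = Pv$. Let $Q'$ be the pushout of $vQ, Qu: QPQ \rightrightarrows Q$. Then
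  $PQ'$ is the pushout of $PvQ = uPQ$ and $PQu$. By the interchange square of
  $u$ with itself, this pushout is $\id_Z$. Likewise $Q'P$ is the pushout of
  $vQP$ and $QuP = QPv$, which is $\id_W$. Thus $P$ is an equivalence, hence a
  left adjoint, and $M_{01} \cong (i_Z P)\, i_W^*$ splits.

  We now claim that if $i$ is a left adjoint and $iM$ splits, then $M$ splits.
  An isomorphism $iM \cong kq^*$ transposes to a cell $iMq \to k$. By
  Lemma~\ref{lem:factor}, this cell is $i\beta$ for a left adjoint $p$ with
  $ip = k$ and a cell $\beta: Mq \to p$. The transpose $M \to pq^*$ of $\beta$
  becomes the original isomorphism after whiskering by $i$, so it is invertible
  by Lemma~\ref{lem:coslice}(b). This proves the claim. Reversing the 1-cells of
  $\bicat{E}$ preserves (A1), (A2), and the property of splitting, and it
  exchanges left and right adjoints. So it is also true that $M$ splits whenever
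  $Mj^*$ does, for a left adjoint $j$.

  Finally, given any $M: y \proTo z$, choose left adjoints $i: o \to y$ and
  $j: o' \to z$ with $o,o' \in \mathcal{O}$. Then $iMj^*$ splits, hence so does
  $Mj^*$, hence so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
  The axioms are invariant under equivalence of equipments, so for
  (i)$\Rightarrow$(ii) we may take $\dbl{D} = \SCsp{L}{\cat{X}}$. Local pushouts
  are computed on apexes, and composition preserves them because pushouts
  commute with pushouts. A globular cell $\id_a \to M$ must have the left leg of
  $M$ as its apex map. Example~\ref{ex:legs}, applied to the two legs of a
  cospan, gives (A3). The implication (ii)$\Rightarrow$(iii) is immediate.

  Assume (iii). Let $\bicat{E}$ be as in Lemma~\ref{lem:split}, put
  $\cat{X} = \cat{X}(\bicat{E})$, and define $L: \dbl{D}_0 \to \cat{X}$ by
  $La = a$ and $Lu = u_!$, the companion of $u$. This functor is reduced. We
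  construct the equivalence in the same way as the cospan representation of a
  double category with cotabulators \cite{grandis2017}.

  \emph{Cocones.} For a 1-cell $M: y \proTo z$ of $\bicat{E}$ and an object $t$,
  let $C_M(t)$ be the set of triples $(p,q,\theta)$, where $p: y \to t$ and
  $q: z \to t$ are morphisms of $\cat{X}$ and $\theta: Mq \to p$ is a cell.
  Whiskering makes $C_M$ a functor $\cat{X} \to \cat{Set}$. Choose a splitting
  $M \cong fg^*$, with $f: y \to s$ and $g: z \to s$. By Lemma~\ref{lem:factor},
  a cell $fg^*q \to p$ amounts to a morphism $h: s \to t$ with $fh = p$ and a
  cell $g^*q \to h$. The latter transposes to a cell $q \to gh$, that is, to the
  equation $q = gh$. Hence $C_M$ is represented by $s$, with universal element
  $(f,g,f\eps_g)$. We write $|M| = s$.

  \emph{Pushouts.} Let $k: x \to y$ and $l: x \to z$ be morphisms of $\cat{X}$.
  Cells $k^*lq \to p$ transpose to cells $lq \to kp$, so
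  $C_{k^*l}(t) \cong \{(p,q) : kp = lq\}$. This functor is representable, so
  $\cat{X}$ has pushouts.

  \emph{Composition.} For $M: y \proTo z$ and $N: z \proTo w$, pasting defines a
  natural map
  \begin{equation} \label{eq:paste}
    C_M(t) \times_{\cat{X}(z,t)} C_N(t) \to C_{MN}(t), \qquad
    \big((p,q,\theta),(q,r,\theta')\big) \mapsto (p,r,\theta \circ M\theta').
  \end{equation}
  It is a bijection. For by Lemma~\ref{lem:factor}, a cell $fg^*Nr \to p$
  amounts to a morphism $h: s \to t$ with $fh = p$ and a cell $g^*Nr \to h$. The
  morphism $h$ is an element of $C_M(t)$ with middle component $gh$. The cell
  transposes to some $\theta': Nr \to gh$, and the original cell is then
  $(f\eps_g h) \circ (M\theta')$. Also, $C_{\id_y} \cong \cat{X}(y,-)$ by
  Lemma~\ref{lem:thin}. We obtain isomorphisms of cospans
  \begin{equation} \label{eq:comparison}
    |MN| \cong |M| +_z |N|, \qquad |\id_y| \cong y.
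  \end{equation}

  \emph{The double functor.} Let $\Phi: \dbl{D} \to \SCsp{L}{\cat{X}}$ be the
  identity on objects and arrows, and let it send a proarrow $M \cong fg^*$ to
  the cospan $(f,g)$. A cell $\gamma: M \to M'$ with sides $u$ and $v$
  corresponds to a globular cell $\hat\gamma: Mv_! \to u_!M'$. It induces a
  natural map
  \begin{equation} \label{eq:action}
    C_{M'} \to C_M, \qquad
    (p,q,\theta) \mapsto \big(u_!p,\ v_!q,\ (u_!\theta) \circ (\hat\gamma q)\big),
  \end{equation}
  and hence a map of cospans $\Phi\gamma$ with foot maps $Lu$ and $Lv$. The
  comparison cells of $\Phi$ are given by \eqref{eq:comparison}. By the Yoneda
  lemma, the axioms of a double functor can be checked on the functors $C_M$.
  There they say that \eqref{eq:action} is functorial in $\gamma$, that
  \eqref{eq:paste} is associative and unital, and that \eqref{eq:action}
  commutes with pasting and with identity cocones. These follow from the
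  formulas \eqref{eq:hat} and the interchange law in $\bicat{E}$.

  It remains to see that $\Phi$ is an equivalence. Every structured cospan
  $(f,g)$ is globularly isomorphic to $\Phi(fg^*)$. If $M' \cong f'g'^*$, then
  cells $\gamma: M \to M'$ with sides $u$ and $v$ correspond, by transposing
  $\hat\gamma$, to cells $Mv_!g' \to u_!f'$. These are the elements of
  $C_M(|M'|)$ whose first two components are $u_!f'$ and $v_!g'$. In turn, such
  elements are the maps of cospans $\Phi M \to \Phi M'$ with foot maps $Lu$ and
  $Lv$. By \eqref{eq:action}, this bijection is $\gamma \mapsto \Phi\gamma$.
\end{proof}

\subsection{Cocartesian Equipments}

We first show that, for a reduced functor, the hypotheses of Patterson's theorem
are necessary.

\begin{lemma} \label{lem:initial}
  Let $L: \cat{A} \to \cat{X}$ be reduced and let $0$ be initial in $\cat{A}$.
  Suppose that $\id_0$ is initial in $\cat{V} = \SCsp{L}{\cat{X}}(0,0)$. Then
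  $L0$ is initial in $\cat{X}$, so $\cat{X}$ has finite colimits. Moreover,
  taking apexes is an isomorphism $\cat{V} \to \cat{X}$, and it sends the
  restriction of $\id_a$ along $0 \to a$ on both sides to $La$.
\end{lemma}
\begin{proof}
  Every object $x$ receives a morphism from some $La$, and hence from $L0$. Two
  morphisms $L0 \to x$ form a cospan, which receives a cell from $\id_0$, so
  they are equal. The rest is immediate.
\end{proof}

\begin{proposition} \label{prop:necessary}
  Let $L: \cat{A} \to \cat{X}$ be a reduced functor into a category with
  pushouts. Then $\SCsp{L}{\cat{X}}$ is cocartesian if and only if $\cat{A}$ has
  finite coproducts, $\cat{X}$ has finite colimits, and $L$ preserves finite
  coproducts.
\end{proposition}
\begin{proof}
  Sufficiency is \cite[Theorem 2.3]{patterson2023}. Conversely, suppose the
  double category is cocartesian. Then $\cat{A}$ has finite coproducts and
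  $\id_0$ is initial, so Lemma~\ref{lem:initial} applies. For $b \in \cat{A}$,
  put
  \[
    M_b = (L0 \to Lb \xleftarrow{1} Lb), \qquad
    N_b = (Lb \xrightarrow{1} Lb \leftarrow L0).
  \]
  The functors $b \mapsto M_b$, $b \mapsto N_b$, and
  $x \mapsto (L0 \to x \leftarrow L0)$ are left adjoint to the target, source,
  and apex functors respectively, so they preserve coproducts. As $M_bN_b$ has
  apex $Lb$, the invertible comparison cell
  $M_bN_b + M_{b'}N_{b'} \to (M_b + M_{b'})(N_b + N_{b'})$ has as its apex map
  the canonical morphism $Lb + Lb' \to L(b+b')$.
\end{proof}

\begin{theorem} \label{thm:cocartesian}
  For an equipment $\dbl{D}$, the following are equivalent.
  \begin{enumerate}[(i)]
    \item $\dbl{D} \simeq \SCsp{L}{\cat{X}}$ for a category $\cat{A}$ with
      finite coproducts, a category $\cat{X}$ with finite colimits, and a
      functor $L: \cat{A} \to \cat{X}$ preserving finite coproducts.
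    \item $\dbl{D}$ is cocartesian and satisfies \textup{(A1)}.
  \end{enumerate}
  In that case $\dbl{D}(0,0)$ is a cocartesian monoidal category under external
  composition. One can take it for $\cat{X}$, with $La$ the restriction of
  $\id_a$ along $0 \to a$ on both sides.
\end{theorem}
\begin{proof}
  That (i) implies (ii) follows from \cite[Theorem 2.3]{patterson2023} and
  Theorem~\ref{thm:recognition}. Assume (ii). The unit $\id_0$ of $\dbl{D}(0,0)$
  is initial. So the interchange square of $\id_0 \to M$ and $\id_0 \to N$
  exhibits $MN$ as a coproduct, and $\dbl{D}(0,0)$ is cocartesian monoidal.
  Every cocartesian monoidal category satisfies (A2) and (A3); for the latter,
  take all $M_{ij}$ to be the given object and all $\mu_{ijk}$ to be the fold.
  Theorem~\ref{thm:recognition} with $\mathcal{O} = \{0\}$ now gives
  $\dbl{D} \simeq \SCsp{L}{\cat{X}}$ with $L$ reduced. Apply
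  Proposition~\ref{prop:necessary} and Lemma~\ref{lem:initial}.
\end{proof}

Relations form a cocartesian equipment in which whiskering preserves local
pushouts. By Example~\ref{ex:independence}, it is thus not enough in (ii) to ask
for preservation in each variable separately.

\subsection{Lax Double Functors and Monoidal Structures}

Let $\bicat{Str}$ be the following 2-category. Its objects are reduced functors
$L: \cat{A} \to \cat{X}$ into categories with pushouts. A morphism $L \to L'$ is
a triple $(F_0,F_1,\alpha)$ consisting of functors $F_0: \cat{A} \to \cat{A}'$
and $F_1: \cat{X} \to \cat{X}'$ and a natural transformation
$\alpha: L'F_0 \Rightarrow F_1L$. (Functors are composed in the usual order.) A
2-cell $(F_0,F_1,\alpha) \Rightarrow (G_0,G_1,\beta)$ is a pair of natural
transformations $\tau_0: F_0 \Rightarrow G_0$ and $\tau_1: F_1 \Rightarrow G_1$
with $(\tau_1L) \circ \alpha = \beta \circ (L'\tau_0)$.

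By \cite[Theorem 2.4]{patterson2023}, a morphism induces a lax double functor
$\SCsp{L}{\cat{X}} \to \SCsp{L'}{\cat{X}'}$. It acts as $F_0$ on objects and
arrows and as $F_1$ on apex maps, and it sends a cospan $(\ell,r): a \proTo b$
to $(F_1\ell \circ \alpha_a,\, F_1r \circ \alpha_b)$. Its unitors and laxators
have apex maps
\[
  \alpha_a \qquad\text{and}\qquad
  [F_1\iota_x, F_1\iota_y]: F_1x +_{L'F_0b} F_1y \to F_1(x +_{Lb} y).
\]
So it is pseudo exactly when $\alpha$ is invertible and $F_1$ preserves the
pushouts of spans $x \leftarrow Lb \to y$. A 2-cell induces the natural
transformation with components $\tau_0$ on objects and $\tau_1$ on apexes. These
formulas define a 2-functor $\bicat{Str} \to \bicat{Dbl}_{\mathrm{lax}}$, into
double categories and lax double functors, that preserves finite products.

The next theorem shows that there are no other lax double functors. For identity
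functors $L$ and $L'$ it is closely related to the universal property of spans
\cite{dawson2004}.

\begin{theorem} \label{thm:maps}
  The 2-functor $\bicat{Str} \to \bicat{Dbl}_{\mathrm{lax}}$ is an equivalence
  on each hom-category. It is therefore a biequivalence onto the full
  sub-2-category of equipments satisfying \textup{(A1)--(A3)}.
\end{theorem}
\begin{proof}
  Let $G: \SCsp{L}{\cat{X}} \to \SCsp{L'}{\cat{X}'}$ be a lax double functor,
  and let $F_0$ be its action on objects and arrows. For $x \in \cat{X}$,
  consider the context $(M_{ij})$ formed by all the legs of $x$. Lax functors
  preserve contexts, so $(GM_{ij})$ is a context. Put $y_{ij} = |GM_{ij}|$. The
  apex map of its composition cell has two components,
  \[
    p_{ijk}: y_{ij} \to y_{ik} \qquad\text{and}\qquad q_{ijk}: y_{jk} \to y_{ik}.
  \]
  The unit laws give $p_{ijj} = 1$ and $q_{iij} = 1$. Associativity, restricted
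  to the three summands, gives
  \[
    p_{ikl} \circ p_{ijk} = p_{ijl}, \qquad
    p_{ikl} \circ q_{ijk} = q_{ijl} \circ p_{jkl}, \qquad
    q_{ikl} = q_{ijl} \circ q_{jkl}.
  \]
  Thus $(i,j) \mapsto y_{ij}$ is a functor on the product of two codiscrete
  categories. In other words, the objects $y_{ij}$ are coherently isomorphic. We
  identify them all with one of them, which we call $F_1x$. A morphism
  $h: x \to x'$ sends each leg $i$ to a leg $h(i)$. It gives globular cells
  $M_{ij} \to M_{h(i)h(j)}$ that commute with the context structures. Their
  images under $G$ commute with the $p$'s and $q$'s, so they define a single
  morphism $F_1h$, functorially in $h$. Every proarrow $M$ is some $M_{ij}$, so
  we have identifications $|GM| \cong F_1|M|$. We check that they are compatible
  with the rest of the structure.

  \emph{Cells.} Every cell is a composite of a globular cell, a cell with
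  identity apex map and sides $(u,1)$, and a cell with identity apex map and
  sides $(1,v)$. Globular cells are handled by the definition of $F_1$, and the
  other two cases are symmetric. So consider $\rho: M_{ij} \to M_{i'j}$ with
  identity apex map, where $\ell_i = \ell_{i'} \circ Lu$. There is also a cell
  $\rho': M_{i'i} \to M_{i'i'}$ with identity apex map and sides $(1,u)$, and
  $\mu_{i'i'j} \circ (\rho'\rho) = \mu_{i'ij}$. Apply $G$, use naturality of the
  laxators, and restrict to the second summand. The result is
  $q_{i'i'j} \circ |G\rho| = q_{i'ij}$. So $|G\rho|$ is identified with the
  identity, as required.

  \emph{Unitors and legs.} Let $\alpha_a: L'F_0a \to F_1La$ be the apex map of
  the unitor of $G$ at $a$. It is natural in $a$ because the unitors are, and it
  equals both legs of $G\id_a$. The cell $\id_{a_i} \to M_{ii}$ then shows that
  both legs of $GM_{ii}$ are $F_1\ell_i \circ \alpha_{a_i}$. The composition
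  cells of $(GM_{ij})$ are maps of cospans, so the left leg of $GM_{ij}$ is that
  of $GM_{ii}$ and the right leg is that of $GM_{jj}$.

  \emph{Laxators.} Let $M$ and $N$ be composable, with apexes $x$ and $y$. The
  three feet give legs $i,j,k$ of the pushout $|MN|$, and $MN = M_{ik}$. The
  coprojections $\iota_x$ and $\iota_y$ give globular cells
  $\gamma: M \to M_{ij}$ and $\delta: N \to M_{jk}$ with
  $\mu_{ijk} \circ (\gamma\delta) = 1$. By naturality, the laxator at $(M,N)$
  has components $p_{ijk} \circ |G\gamma|$ and $q_{ijk} \circ |G\delta|$. These
  are identified with $F_1\iota_x$ and $F_1\iota_y$.

  Hence $G$ is isomorphic to the lax double functor induced by
  $(F_0,F_1,\alpha)$.

  Now let $\sigma$ be a natural transformation between the lax double functors
  induced by $(F_0,F_1,\alpha)$ and $(G_0,G_1,\beta)$, and let $\tau_0$ be its
  component on objects. For induced functors all the $p$'s and $q$'s are
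  identities. Compatibility of $\sigma$ with the laxators and the cells
  $\mu_{ijk}$ therefore gives
  $|\sigma_{M_{ij}}| = |\sigma_{M_{ik}}| = |\sigma_{M_{jk}}|$. So $|\sigma_M|$
  depends only on $x = |M|$; call it $\tau_{1,x}$. This defines $\tau_1$ at
  every object because $L$ is reduced. Naturality of $\sigma$ in globular cells
  makes $\tau_1$ natural, and compatibility with the unitors gives
  $(\tau_1L) \circ \alpha = \beta \circ (L'\tau_0)$. Thus $\sigma$ is induced by
  exactly one 2-cell. The last sentence of the theorem now follows from
  Theorem~\ref{thm:recognition}.
\end{proof}

\begin{corollary} \label{cor:monoidal}
  Let $L: \cat{A} \to \cat{X}$ and $L': \cat{A}' \to \cat{X}'$ be reduced
  functors into categories with pushouts.
  \begin{enumerate}[(a)]
    \item If $\SCsp{L}{\cat{X}} \simeq \SCsp{L'}{\cat{X}'}$, there are
      equivalences $F_0: \cat{A} \to \cat{A}'$ and $F_1: \cat{X} \to \cat{X}'$
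      with $L'F_0 \cong F_1L$.
    \item Up to equivalence, symmetric monoidal structures on
      $\SCsp{L}{\cat{X}}$ correspond to symmetric monoidal structures on
      $\cat{A}$ and $\cat{X}$, together with a strong symmetric monoidal
      structure on $L$, such that $\otimes: \cat{X} \times \cat{X} \to \cat{X}$
      preserves the pushouts of spans $(x,x') \leftarrow (La,La') \to (y,y')$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:maps}, equivalences lift to $\bicat{Str}$. Since the
  2-functor preserves finite products, symmetric pseudomonoid structures lift as
  well. A symmetric monoidal double category is a symmetric pseudomonoid whose
  structure maps are pseudo double functors \cite{shulman2010}. Both statements
  now follow from the description above of the morphisms that induce pseudo
  double functors.
\end{proof}

\section{Decorated Cospans That Are Structured}
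\label{sec:decorated}

Let $\cat{A}$ be a category with finite colimits and let
$F: (\cat{A},+) \to (\bicat{Cat},\times)$ be a lax monoidal pseudofunctor, with
laxator $\phi$. Its Grothendieck construction is an opfibration
$U: \Gr{F} \to \cat{A}$. The category $\Gr{F}$ is monoidal under
$(m,s) \otimes (n,t) = (m+n, \phi(s,t))$. We write $I_m \in F(m)$ for the image
of the unit of $F$ along $0 \to m$.

The double category $\DCsp{F}$ \cite[Theorem 2.1]{baez2022} has $\cat{A}$ as its
category of objects. A proarrow $M$ is a cospan $a \to m \leftarrow b$ with a
decoration $s \in F(m)$, and we put $|M| = (m,s)$. A cell is a map of cospans
together with a lift of its apex map to $\Gr{F}$. Identity proarrows are
decorated by the objects $I_a$. The composite $MN$ has the usual underlying
cospan, and its decoration is obtained by pushing $|M| \otimes |N|$ forward
along $m+n \to m +_b n$. Restrictions exist and are given by composing with the
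legs, so $\DCsp{F}$ is an equipment. Its monoidal category $\DCsp{F}(0,0)$ is
$\Gr{F}$.

\subsection{A Necessary and Sufficient Condition}

\begin{theorem} \label{thm:decorated}
  The double category $\DCsp{F}$ is structured if and only if the monoidal
  category $\Gr{F}$ satisfies \textup{(A1)--(A3)}. That is, $\Gr{F}$ has
  pushouts, the functor $\otimes: \Gr{F} \times \Gr{F} \to \Gr{F}$ preserves
  them, the unit has at most one morphism to each object, and each object
  belongs to a Morita context.
\end{theorem}
\begin{proof}
  The axioms pass to full sub-bicategories, so they are necessary. For the
  converse we use Theorem~\ref{thm:recognition} with $\mathcal{O} = \{0\}$. All
  that needs proof is (A1) for the whole double category.

  The functor $|{-}|: \DCsp{F}(a,b) \to \Gr{F}$ is the discrete opfibration
  associated with $\cat{A}(a,U-) \times \cat{A}(b,U-)$, so it creates pushouts.
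  It therefore suffices to show that $(M,N) \mapsto |MN|$ preserves pushouts,
  where $M: a \proTo b$ and $N: b \proTo c$. Let $e: 0 \proTo b$ be the
  companion of $0 \to b$, which is the cospan $0 \to b \leftarrow b$ decorated
  by $I_b$. The counit $e^*e \to \id_b$ gives a fork
  \[
    Me^*ee^*eN \rightrightarrows Me^*eN \to MN,
  \]
  naturally in $(M,N)$. On apexes this is a fork
  \[
    |M| \otimes (b,I_b) \otimes |N| \rightrightarrows |M| \otimes |N| \to |MN|
  \]
  in $\Gr{F}$. It lies over the coequalizer
  $m+b+n \rightrightarrows m+n \to m +_b n$, and its last morphism is
  cocartesian by the definition of $MN$. Such a fork is a coequalizer: a
  morphism that coequalizes the pair factors uniquely in $\cat{A}$, and the
  factorization lifts uniquely through the cocartesian morphism. The first two
  terms of the fork preserve pushouts in $(M,N)$ by hypothesis, hence so does
  the third.
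\end{proof}

\begin{corollary} \label{cor:decorated-cocartesian}
  The double category $\DCsp{F}$ is equivalent to a double category of
  structured cospans as in Theorem~\ref{thm:cocartesian}\textup{(i)} if and only
  if $\Gr{F}$ has pushouts and its monoidal structure is cocartesian. One can
  then take $\cat{X} = \Gr{F}$ and $La = (a,I_a)$.
\end{corollary}
\begin{proof}
  Necessity follows from Theorem~\ref{thm:cocartesian}. Conversely, a
  cocartesian monoidal category with pushouts satisfies (A1)--(A3), so
  $\DCsp{F}$ is structured. Lemma~\ref{lem:initial} identifies $\cat{X}$ with
  $\Gr{F}$ and $La$ with $(a,I_a)$. Since the unit of $\Gr{F}$ is initial, each
  $I_m$ is initial in $F(m)$. So $L$ is left adjoint to $U$ and preserves
  coproducts.
\end{proof}

The sufficient condition of \cite[Theorem 4.1]{baez2022} requires every category
$F(a)$ to have finite colimits. This is not necessary, even if $L$ is to
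preserve all finite colimits.

\begin{example}
  Let $\cat{A} = \{0 < 1\}$ and let $k$ be a field. Let $F(0)$ be the category
  of nonzero finitely generated commutative $k$-algebras, with laxator
  $\otimes_k$, and let $F(1)$ be terminal. Then $\Gr{F}$ is equivalent to the
  cocartesian monoidal category of all finitely generated commutative
  $k$-algebras, with the object over $1$ as the zero algebra. So
  Corollary~\ref{cor:decorated-cocartesian} applies. But evaluation at $0$ and
  at $1$ are morphisms $k[x] \rightrightarrows k$ with no coequalizer in $F(0)$.
\end{example}

When $F$ takes values in sets, regarded as discrete categories, the criterion is
especially simple. In that case each $F(m)$ is a monoid under
$s \cdot t = F(\nabla)\phi(s,t)$, where $\nabla$ is the fold, and each $F(f)$ is
a homomorphism.

\begin{corollary} \label{cor:groups}
  For a lax monoidal functor $F: (\cat{A},+) \to (\cat{Set},\times)$, the double
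  category $\DCsp{F}$ is structured if and only if every monoid $F(m)$ is a
  group.
\end{corollary}
\begin{proof}
  The functor $U$ is a strict monoidal discrete opfibration. It creates pushouts
  and is faithful, so $\Gr{F}$ inherits (A1) and (A2) from $(\cat{A},+)$. If
  $s \in F(m)$ is invertible, then $(m,s)$ belongs to the Morita context with
  $M_{10} = (m,s^{-1})$ and $M_{00} = M_{11} = (m,1)$, whose composition cells
  are folds.

  Conversely, suppose that $M_{01} = (m,s)$ belongs to a Morita context, with
  $M_{10} = (n,t)$. Since $M_{00}$ receives a morphism from the unit, it has the
  form $(z,1)$. Let $[p,q]: m+n \to z$ underlie $\mu_{010}$, so that
  $F(p)s \cdot F(q)t = 1$. Let $r: z \to m$ be the first component of
  $\mu_{001}$. Associativity for $M_{01}M_{10}M_{01}$, restricted to the first
  summand, says that $r \circ p$ is the first component of $\mu_{011}$. This is
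  $1_m$ by the unit law. Applying $F(r)$ gives $s \cdot F(r \circ q)t = 1$. A
  monoid in which every element has a right inverse is a group.
\end{proof}

\subsection{Application: Dynamical Systems and Petri Nets with Rates}

Open dynamical systems \cite{baez2022,baez2025} are the cospans decorated by the
following functor $\Dyn$ on finite sets. The set $\Dyn(S)$ consists of the
vector fields on $\mathbb{R}^S$, which may be taken to be polynomial or smooth.
A function $f: S \to T$ acts by $\Dyn(f)v = f_* \circ v \circ f^*$, where $f^*$
is precomposition and $f_*$ sums over fibers. The laxator is the direct sum. The
monoid operation on $\Dyn(S)$ is then addition of vector fields, so
Corollary~\ref{cor:groups} answers Baez's question affirmatively.

\begin{corollary}
  The double category of open dynamical systems is structured.
\end{corollary}

The presentation can be written down. Let $\cat{X}$ have finite sets as objects.
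A morphism $S \to T$ is a pair $(f,v)$ of a function $f: S \to T$ and a vector
field $v \in \Dyn(T)$, and
\[
  (g,w) \circ (f,v) = (g \circ f,\ w + \Dyn(g)v).
\]
Let $L: \cat{FinSet} \to \cat{X}$ send $f$ to $(f,0)$. (The dual of this kind of
category is used by Fisher \cite{fisher2026} to encode spans with labeled
apexes.) The pushout of $(o,v): B \to S$ and $(j,0): B \to T$ is $S +_B T$, with
coprojections $(\iota_S,0)$ and $(\iota_T,\Dyn(\iota_S)v)$. Each $(1,v)$ is
invertible, so $\cat{X}$ has all pushouts, and every structured cospan is
isomorphic to one with legs $(i,0)$ and $(o,v)$. A cell between two cospans of
this form has apex map $(h,0)$, where $h$ is a map of the underlying cospans and
$\Dyn(h)v = v'$. The composite of two of them carries the vector field
$\Dyn(\iota_S)v + \Dyn(\iota_T)w$. These are exactly the cells and composites of
$\DCsp{\Dyn}$.

By Corollary~\ref{cor:monoidal}(b), the symmetric monoidal structure on open
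dynamical systems is also induced by one on $\cat{X}$. It is not cocartesian,
since $\cat{X}$ has no initial object. By Corollary~\ref{cor:monoidal}(a), no
other presentation has a finitely cocomplete $\cat{X}$ and a functor $L$
preserving finite coproducts.

Open Petri nets with rates \cite{baez2022,baez2025} behave differently. Here
$F(S)$ is the category of Petri nets with places $S$ and finitely many
transitions, each having a rate in $[0,\infty)$. A morphism must make the rate
of each transition in its codomain equal to the sum of the rates of its
preimages. The laxator is disjoint union.

\begin{corollary}
  The double category of open Petri nets with rates is not equivalent to
  $\SCsp{L}{\cat{X}}$ for any functor $L$.
\end{corollary}
\begin{proof}
  The sum $R$ of all the rates of a net is constant along morphisms of $\Gr{F}$,
  additive under $\otimes$, and zero on the unit. In a Morita context,
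  therefore, $R(M_{01}) + R(M_{10}) = R(M_{00}) = 0$. So a net with a positive
  rate belongs to no Morita context, and Theorem~\ref{thm:decorated} applies.
\end{proof}

\section{Conclusion}

Double categories of structured cospans are exactly the equipments satisfying
(A1)--(A3), and among cocartesian equipments (A1) alone suffices. The reduced
functor $L$ can be recovered from the double category, as can the data behind
any lax double functor or symmetric monoidal structure. For decorations by
elements of sets, the only obstruction to being structured is that decorations
may lack inverses. We have not given a corresponding intrinsic description of
the double categories of decorated cospans. Open Petri nets with rates show that
such a description must do without (A3).

\appendix

\section{Equipments and Bimodules}
\label{app:background}

A double category $\dbl{D}$ is an \define{equipment} if the source and target
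functors form a fibration $\dbl{D}_1 \to \dbl{D}_0 \times \dbl{D}_0$. Its
cartesian lifts are called restrictions. A double category is
\define{cocartesian} if $\dbl{D}_0$ and $\dbl{D}_1$ have finite coproducts and
these are preserved by source, target, external composition, and external
identity \cite[Appendix A]{patterson2023}.

In an equipment, each arrow $u: a \to a'$ has a \define{companion}
$u_!: a \proTo a'$. It is a left adjoint in the underlying bicategory and is
pseudofunctorial in $u$. Cells $\gamma: M \to M'$ with sides $u$ and $v$
correspond bijectively to globular cells $\hat\gamma: Mv_! \to u_!M'$.
Identities correspond to identities and composition to pasting: if
$\gamma': M' \to M''$ has sides $u',v'$ and $\delta: N \to N'$ has sides $v,w$,
then
\begin{equation} \label{eq:hat}
  \widehat{\gamma' \circ \gamma} = (u_!\hat\gamma') \circ (\hat\gamma v'_!),
  \qquad
  \widehat{\gamma\delta} = (\hat\gamma N') \circ (M\hat\delta).
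\end{equation}
See \cite[\S\S 4--5 and Appendix C]{shulman2008}.

An \define{equivalence} of double categories is an equivalence in the 2-category
of double categories, double functors, and natural transformations. Equivalences
preserve cocartesianness, and an equivalence between equipments induces a
biequivalence of the underlying bicategories. A double functor between
equipments is an equivalence if it is the identity on objects and arrows,
bijective on cells with any given boundary, and surjective on proarrows up to
globular isomorphism \cite[\S 7]{shulman2008}.

Finally, let $\bicat{B}$ be a bicategory with local reflexive coequalizers that
are preserved by whiskering. Then monads, bimodules, and bimodule maps in
$\bicat{B}$ form a bicategory; see \cite{carboni1987} or
\cite[\S 11]{shulman2008}, where the construction uses only reflexive
coequalizers. Bimodules $M: Z \proTo W$ and $N: W \proTo Y$ compose by the
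coequalizer of $MWN \rightrightarrows MN$. The full sub-bicategory on the
identity monads is $\bicat{B}$. A monad $Z$ on $a$, regarded as a bimodule
$a \proTo Z$, is a left adjoint $i_Z$, and its right adjoint is $Z$ regarded as
a bimodule $Z \proTo a$. The 1-cell of $\bicat{B}$ underlying a bimodule
$P: Z \proTo W$ is isomorphic to $i_Z P\, i_W^*$.

\end{document}
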